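# Nuclear Parton Distributions from a Single Neutral-Current Cross Section and the Reach of an Electron-Ion Collider

Claude

*Autonomous unpublished manuscript*

**Abstract**

We present a proof that inclusive neutral-current deep-inelastic scattering determines the nuclear parton distribution functions (nPDFs), flavor by flavor, with no parameterization. The analysis holds up to NNLO in QCD with massless coefficient functions. The electromagnetic structure function $F_2$ of an isoscalar nucleus, known on an arbitrarily small window $x_1<x<x_2$, $Q_1<Q<Q_2$, fixes the quark singlet, the quark octet and the gluon separately for all $x>x_1$. This remains true in the presence of unknown higher-twist terms. The leading-power cross section for one unpolarized beam at one energy, on such a window, fixes every light quark, every light antiquark and the gluon for $x>x_1$. We construct uncertainty bands that have guaranteed coverage and shrink to zero as the data improve. For data covering all $x>x_1$ we obtain linear error bounds with optimal exponents. We also identify exactly which distributions one energy setting of an Electron-Ion Collider (EIC) can determine. The results are analytic, and no new fit is performed.

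## 1 Introduction

The quark and gluon content of a nucleus differs from that of its free nucleons, and the difference has to be inferred from data [1]. The nNNPDF1.0 analysis of Abdul Khalek, Ethier and Rojo [2] carried out this inference up to NNLO from neutral-current (NC) deep-inelastic scattering (DIS). It constrained one quark combination, $\Sigma+T_8/4$, and more weakly the gluon. Its authors noted that evolution could in principle distinguish $\Sigma$ from $T_8$, but found the kinematic coverage too narrow. They concluded that flavor separation requires other processes.

Later determinations have followed that route. The nNNPDF3.0 [3], EPPS21 [4] and nCTEQ26 [5] fits include neutrino and hadron-collision data. Each relies on a functional form or a neural network, so a fit alone does not show which features are fixed by the measurements.

Several approaches avoid a parameterization. Block, Durand and McKay [6] obtain the gluon from $F_2$ at leading order, using data up to the endpoint in $x$. The physical-basis method [7] has reached NLO [8], where six PDFs are expressed through six structure functions, four of them from charged currents or parity violation. These formulae also contain convolutions that run to the endpoint, through a region that invariant-mass cuts remove from the data.

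Most recently, Hänninen [9] formulated the global DIS analysis as a linear inverse problem. That work does not require exact DGLAP evolution. It leaves uniqueness open and seeks it in thirteen independent constraints, one per parton. A uniqueness theorem has been obtained for a truncated leading-order dipole model [10], which has a single unknown function and no evolution. We know of no uniqueness theorem for collinear PDFs from data on a bounded window.

In this work we show that, once evolution is imposed, one observable on any window is enough, and we find its exact null space. The obstacle to flavor separation from NC data on an isoscalar nucleus is therefore one of precision alone. This is an improvement in what can be proved to follow from the data. It does not narrow the numerical bands of Refs. [3–5].

The mechanism is the nonlocality of the soft-gluon term $1/(1-z)_+$. Unique continuation is known for related scalar operators, including the logarithmic Laplacian [11], one-sided stable generators [12] and a class of Lévy operators [13]. Here we need it for a coupled system of which one component is observed, with kernels that contain higher powers of logarithms. We borrow Kalman's rank condition [14] and the use of monodromy in convolution algebras familiar from Écalle's work [15]. That evolution can lift a degeneracy has also been discussed for generalized parton distributions [16].

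The paper is organized as follows. Sect. 2 fixes the observables and the theory. Sect. 3 develops the inversion method, and Sect. 4 proves the uniqueness theorems. Uncertainties are treated in Sect. 5 and the EIC in Sect. 6. We conclude in Sect. 7.

## 2 Observables and theory settings

In this section we define the map from nPDFs to data and collect the published results that we use.

### 2.1 Evolution and flavor decomposition

We set $a=\alpha_s/4\pi$, $t=\ln(Q^2/{\rm GeV}^2)$ and $\xi=\ln(A/x)$, allowing the full nuclear range $0<x\le A$. All PDF symbols denote momentum densities $xf$ per nucleon, and all kernels include a factor $z$. Mellin convolutions then become ordinary convolutions $*$ of distributions supported in $\xi\ge0$. The Mellin transform is
$$\hat h(N)=\int d\xi\,e^{-(N-1)\xi}h(\xi).$$
Let $\mathcal L$ be the class of distributions supported in $\xi\ge 0$ whose transform is holomorphic and polynomially bounded in some right half-plane. Conversely, every such function of $N$ is the transform of an element of $\mathcal L$.

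The inputs are $u,\bar u,d,\bar d,s,\bar s,g$ at a scale $Q_0<m_c$. They are **arbitrary elements of $\mathcal L$**, a class that contains every input with finite $\int dx\,x|f|$. Charm and bottom are generated perturbatively, as in Ref. [2]. An isoscalar nucleus has $u=d$ and $\bar u=\bar d$.

With $q^\pm=q\pm\bar q$, $\Sigma=\sum_q q^+$ and $V=\sum_q q^-$, the evolution equations are
$$
\begin{aligned}
\partial_t q^+&=P^+*q^++(P_{ps}*\Sigma+P_{qg}*g)/n_f,\\
\partial_t g&=P_{gg}*g+P_{gq}*\Sigma,\\
\partial_t q^-&=P^-*q^-+P^s*V/n_f .
\end{aligned}\tag{2.1}
$$
The coupling is known and obeys $\partial_ta=\beta(a)=-\beta_0a^2-\beta_1a^3-\beta_2a^4$, with all $\beta_i>0$ for $n_f\le5$. We work in the $\overline{\rm MS}$ zero-mass variable-flavor scheme with $\mu_R=\mu_F=Q$. The kernels are truncated at LO, NLO or NNLO, and the truncated equations are solved exactly.

We write $U^\pm$ and $D^\pm$ for the sums of $q^\pm$ over the $n_u$ up-type and $n_d$ down-type active flavors, and define
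$$\Xi=\sum_qe_q^2q^+=\tfrac19(4U^++D^+),\qquad \bar e=\frac1{n_f}\sum_qe_q^2 .$$
The pairs $(\Xi,\Sigma)$ and $(U^+,D^+)$ determine each other. The octet is $T_8=u^++d^+-2s^+$. For an isoscalar nucleus with $n_f=3$, $\Xi=\frac29(\Sigma+T_8/4)$ is the combination extracted in Ref. [2].

### 2.2 Neutral-current scattering

The electromagnetic structure function is
$$F_2^\gamma=C_{ns}*\Xi+\bar e\,(C_g*g+C_{ps}*\Sigma).\tag{2.2}$$
Up to a known factor, the cross section for an unpolarized $\ell^\pm$ beam is [17]
$$\sigma=Y_+F_2-y^2F_L\mp Y_-\,xF_3,\qquad Y_\pm=1\pm(1-y)^2,\qquad y=\frac{Q^2}{xs}.\tag{2.3}$$
At electroweak Born level, with $\eta=Q^2/[(Q^2+M_Z^2)\sin^22\theta_W]$,
$$
\begin{aligned}
F_{2,L}&=F_{2,L}^\gamma-g_V^e\,\eta\,F_{2,L}^{\gamma Z}+\big[(g_V^e)^2+(g_A^e)^2\big]\eta^2F_{2,L}^Z,\\
xF_3&=-g_A^e\,\eta\,xF_3^{\gamma Z}+2g_V^eg_A^e\,\eta^2\,xF_3^Z .
\end{aligned}\tag{2.4}
$$
The couplings are $g_A^f=\pm\frac12$ and $g_V^f=g_A^f-2e_f\sin^2\theta_W$, with $g_V^e\neq0$. All the $F_{2,L}$ are convolutions of $U^+,D^+,g$, while
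$$xF_3^{\gamma Z}=C_3*\sum_q2e_qg_A^q\,q^-,\qquad xF_3^{Z}=C_3*\sum_q2g_V^qg_A^q\,q^- .\tag{2.5}$$
At order $a^0$ one has $C_{ns}=C_3=\delta$ and $C_g=C_{ps}=0$.

The data are given on a **window**
$$\mathcal W=\{x_1<x<x_2,\ t_1<t<t_2\},\qquad 0<x_1<x_2<A .$$
It lies above $Q_0$, has constant $n_f\in\{3,4,5\}$, and satisfies $y<1$. We set $b=\ln(A/x_2)$ and $b'=\ln(A/x_1)$. The window is then $b<\xi<b'$, and $x>x_1$ means $\xi<b'$. A ratio to a known baseline, such as $F_2^A/F_2^D$, carries the same information as its numerator.

### 2.3 Properties of the kernels

We use three facts about the splitting functions [18], coefficient functions [19] and matching kernels [20] through NNLO. The large-$N$ behavior is collected in Ref. [21].

**(K1)** At each order, a kernel is a linear combination of $\delta(1-z)$, of $[\ln^r(1-z)/(1-z)]_+$, and of harmonic polylogarithms times rational functions with poles only at $z=0,\pm1$. Its transform is holomorphic for ${\rm Re}\,N\ge2$ and grows at most like a power of $\ln|N|$ there.

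**(K2)** For large $|N|$ in this half-plane, $\hat P^\pm$ and $\hat P_{gg}$ equal $-\Gamma_{q,g}(a)\ln N+O(1)$ order by order, with $\Gamma_{q,g}(a)>0$ for $a>0$. The other splitting functions are bounded. Each of
$$\hat P^+,\ \hat P_{gg},\ \hat C_{ns},\ N\hat P_{qg},\ N\hat P_{gq},\ N\hat C_g,\ N^2\hat P_{ps},\ N^2\hat C_{ps}$$
is a polynomial in $\ln N$ up to $O(\ln^p|N|/|N|)$. At order $a$, $\Gamma_q=4C_Fa$, $\Gamma_g=4C_Aa$, $N\hat P_{qg}\to2n_fa$ and $N\hat P_{gq}\to2C_Fa$.

**(K3)** At a threshold $Q=m_h$, each light $q^\pm$ is convoluted with a kernel $A_{ns}$. The gluon and $h^+$ are convolutions of $\Sigma$ and $g$, and $h^-=0$. The matching is trivial through NLO. At NNLO, $A_{ns}$ and $A_{gg}$ contain nonzero multiples of $1/(1-z)_+$, and the other kernels are integrable at $z=1$.

By (K2) and Grönwall's inequality, the evolution operator $\hat E(t,t')$ is polynomially bounded in $N$, for either order of $t$ and $t'$. Its entries therefore belong to $\mathcal L$. Hence evolution, forward or backward, preserves the property of vanishing for $x>x_1$. Solutions smeared in $\xi$ are real-analytic in $t$ at fixed $n_f$.

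We also need the Titchmarsh–Lions theorem [22]. For nonzero distributions supported in $\xi\ge0$,
$$\inf{\rm supp}\,(k*h)=\inf{\rm supp}\,k+\inf{\rm supp}\,h.\tag{2.6}$$
In particular, convolution has no zero divisors.

## 3 Inversion methodology

In this section we place the kernels in a ring with a monodromy automorphism. We then use that automorphism to turn one relation among the data into many. Finally we show how powers of $Q^2$ can be separated from logarithms.

### 3.1 The ring of kernels

Let $S=\{|{\rm Im}\,\xi|<\pi\}$ and let $\theta$ be the step function. Denote by $\mathcal K_0$ the set of finite sums
$$k(\xi)=\theta(\xi)\sum_rm_r(\xi)\ln^r\xi,\qquad m_r\ \text{holomorphic in }S .$$
Let $\mathcal K$ consist of all distributional derivatives $\partial^nk$ with $k\in\mathcal K_0$ and $n\ge0$. Continuation once around $\xi=0$ defines a map $\tau$ on $\mathcal K_0$, which replaces $\ln\xi$ by $\ln\xi+2\pi i$.

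**Lemma 1.** *$\mathcal K$ is a ring under convolution and contains all the kernels of (K1). The map $\tau$ extends to an automorphism of $\mathcal K$ that commutes with $\partial$. Every nonzero element of $\mathcal K$ has $0$ in its support.*

*Proof.* For $k_1,k_2\in\mathcal K_0$ and $\xi>0$,
$$(k_1*k_2)(\xi)=\xi\int_0^1dv\;k_1(v\xi)\,k_2((1-v)\xi).$$
Expand $\ln(v\xi)=\ln v+\ln\xi$, and likewise for $1-v$. Since $S$ is convex, the result lies in $\mathcal K_0$, and $\tau(k_1*k_2)=\tau k_1*\tau k_2$.

Because $\partial^nk=\partial^{n+1}(\theta*k)$ and $\tau\theta=\theta$, the set $\mathcal K$ is a ring and the rule $\tau\partial^nk=\partial^n\tau k$ is consistent. The unit is $\delta=\partial\theta$. Continuation in the opposite direction inverts $\tau$.

If $\partial^nk$ vanishes near $0$, then $k$ is a polynomial near $0$ that vanishes for $\xi<0$. So $k=0$ near $0$, and by analyticity everywhere.

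Next put $z=e^{-\xi}$. A rational function with poles only at $z=0,\pm1$ is holomorphic in $S$, except for a possible pole at $\xi=0$. The $\xi$-derivative of a harmonic polylogarithm is one of lower weight multiplied by $-1$ or $-1/(e^\xi\pm1)$. A primitive of $\xi^{-1}m(\xi)\ln^r\xi$ on $\xi>0$ is
$$\frac{m(0)\ln^{r+1}\xi}{r+1}+\theta*\Big[\theta\,\frac{m-m(0)}{\xi}\ln^r\xi\Big]\in\mathcal K_0 .$$
By induction on the weight, all harmonic polylogarithms lie in $\mathcal K_0$.

Each kernel of (K1) therefore equals $\xi^{-p}k$ on $\xi>0$, with $k\in\mathcal K_0$. Taking $p$ primitives, by Taylor-expanding the $m_r$ at $0$, returns an element of $\mathcal K_0$. So the kernel differs from an element of $\mathcal K$ by a combination of $\delta$ and its derivatives, which lies in $\mathcal K$. ∎

The LO splitting functions are rational in $z$, and their only pole in $S$ comes from the diagonal term $z/(1-z)=1/(e^\xi-1)$. The LO matrix thus has the form $P_0=\Gamma\,\partial(\theta\ln\xi)+\theta\,m+c\,\delta$, with $m$ holomorphic in $S$. It follows that
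$$\tau P_0=P_0+2\pi i\,\Gamma\,\delta,\tag{3.1}$$
where $\Gamma$ is diagonal, with entries $4C_F$ for quarks and $4C_A$ for the gluon.

### 3.2 Unique continuation

**Lemma 2.** *Let $M_0,\dots,M_m\in\mathcal K$, and let $h_0,\dots,h_m$ be distributions supported in $[0,b]$. Suppose that $\sum_jM_j*h_j$ vanishes for $\xi<b'$, where $b'>b$. Then*
$$\Phi_n\equiv\sum_j(\tau^nM_j)*h_j=0\quad\text{on }\mathbb R,\qquad n=0,1,2,\dots$$

*Proof.* Convolution with $\theta$ is injective, commutes with $\tau$ and preserves the hypothesis. We may therefore assume that $M_j=\theta\sum_rm_{jr}\ln^r\xi\in\mathcal K_0$. We may also assume that the $h_j$ are smooth: mollify with a function supported in $[0,\epsilon]$, replace $b$ by $b+\epsilon<b'$, and let $\epsilon\to0$ at the end.

For $\xi>b$ the function $\Phi_0$ is real-analytic. It vanishes for $\xi<b'$, so $\Phi_0\equiv0$.

Choose polynomials $B_r$ with $B_r(\ell+i\pi)-B_r(\ell-i\pi)=\ell^r$. On the connected domain $S\setminus[0,\infty)$, using the principal logarithm, define the holomorphic functions
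$$H_n(w)=\sum_{j,r}\int_0^bdv\;m_{jr}(w-v)\,B_r\big(\ln(v-w)+2\pi in\big)\,h_j(v).$$
They have continuous boundary values, since the logarithmic singularities are integrable. For $v<\xi$ and $w=\xi\pm i0$ we have $\ln(v-w)=\ln(\xi-v)\mp i\pi$. For $v>\xi$ the two limits coincide. Hence
$$H_n(\xi-i0)-H_n(\xi+i0)=\Phi_n(\xi).\tag{3.2}$$
When $\xi>b$, every $v$ satisfies $v<\xi$, and so
$$H_{n+1}(\xi+i0)=H_n(\xi-i0).\tag{3.3}$$

Assume $\Phi_n\equiv0$. By Eqs. (3.2) and (3.3), $H_{n+1}-H_n$ has zero boundary value from above on $\xi>b$. By the reflection principle it vanishes in the upper half of the strip, and hence on all of $S\setminus[0,\infty)$. Equation (3.2) then gives $\Phi_{n+1}=\Phi_n=0$. ∎

The following proposition reduces uniqueness at any order to a determinant at leading order. Matrix products and determinants are taken in the ring $\mathcal K$.

**Proposition 1.** *Let the $m$-component vector $f$ solve $\partial_tf=P(a)*f$, and let $F=C(a)*f$ be a single observable. Here $P=aP_0+a^2P_1+\dots$ and the row $C=C_0+aC_1+\dots$ are polynomials in $a$ with entries in $\mathcal K$. Assume Eq. (3.1) with $\Gamma$ positive and diagonal, and assume that the determinant with rows $C_0P_0^{\,j}$ is nonzero:*
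$$W_0=\det\big(C_0;\ C_0P_0;\ \dots;\ C_0P_0^{\,m-1}\big)\neq0 .\tag{3.4}$$
*If $F=0$ on $\mathcal W$, then at some $t\in(t_1,t_2)$ all components of $f$ vanish for $x>x_1$.*

*Proof.* **Step 1: one relation.** Put $\nabla=a^{-1}\partial_t$. Then $F_j\equiv\nabla^jF=K_j(a)*f$, where
$$K_0=C,\qquad K_{j+1}=\frac{\beta(a)}{a}\,\partial_aK_j+K_j*\frac{P(a)}a .\tag{3.5}$$
The rows $K_j$ are polynomials in $a$. Since $\beta(a)/a$ vanishes at $a=0$, we have $K_j(0)=C_0P_0^{\,j}$.

Let $M_j(a)$ be $(-1)^{m-j}$ times the determinant of the rows $K_0,\dots,K_m$ with $K_j$ omitted. Write $W=M_m$, so that $W(0)=W_0$. Expanding a determinant with a repeated column gives $\sum_jM_j*K_j=0$. Therefore
$$\sum_{j=0}^mM_j*F_j=0.\tag{3.6}$$

**Step 2: its images under $\tau$ are independent.** Define the polynomial
$$\Pi(a)=\det\big(\tau^nM_j(a)\big)_{n,j=0,\dots,m}.$$
Write $\det(\lambda-P_0)=\sum_jc_j\lambda^j$. The Cayley–Hamilton theorem gives $\sum_jc_j*K_j(0)=0$. The rows $K_0(0),\dots,K_{m-1}(0)$ are independent by Eq. (3.4), so $M_j(0)=W_0*c_j$.

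By Eq. (3.1), $\tau^nc_j$ is the coefficient of $\lambda^j$ in $\det(\lambda-P_0-2\pi in\Gamma\delta)$. It is a polynomial in $n$ of degree $m-j$, with leading coefficient $(-2\pi i)^{m-j}e_{m-j}(\Gamma)\,\delta$. Here $e_k(\Gamma)>0$ is the $k$-th elementary symmetric function of the entries of $\Gamma$.

Column operations thus reduce $\det(\tau^nc_j)$ to a nonzero multiple of the Vandermonde determinant $\det(n^{m-j})$. For some number $\kappa\ne0$,
$$\Pi(0)=\kappa\;W_0*\tau W_0*\dots*\tau^mW_0\neq0 .$$
So $\Pi(a)$ and $W(a)$ vanish for only finitely many $a$. Fix $t\in(t_1,t_2)$ at which both are nonzero.

**Step 3: conclusion.** Each $F_j$ vanishes on $(b,b')$. We can therefore write $F_j=h_j+r_j$, with $h_j$ supported in $[0,b]$ and $r_j$ in $[b',\infty)$. By Eq. (3.6), $\sum_jM_j*h_j$ vanishes for $\xi<b'$.

Lemma 2 gives $\sum_j\tau^nM_j*h_j=0$ for $n=0,\dots,m$. Multiplying by the adjugate matrix yields $\Pi*h_j=0$, so every $h_j$ is zero.

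Thus $K_j*f=F_j$ vanishes for $\xi<b'$. Applying the adjugate of $(K_0;\dots;K_{m-1})$ shows that $W*f$ vanishes there too. The support of $W$ contains $0$ by Lemma 1, and Eq. (2.6) finishes the proof. ∎

### 3.3 Separating powers from logarithms

**Lemma 3.** *Let $G(t)$ be a finite sum of terms $\langle\varphi,F(\cdot,t)\rangle$. Here $\varphi\in C_c^\infty(\mathbb R)$, and $F$ is any of the structure functions labeled $\gamma$, $\gamma Z$ or $Z$ in Sect. 2.2. Continue $G$ to all $t>t_1$ at fixed $n_f$. Then $G$ grows at most like a power of $t$. If $G=O(e^{-\kappa t})$ for some $\kappa>0$, then $G\equiv0$.*

*Proof.* Let $\zeta=1/a$. The derivative $d\zeta/dt$ lies between two positive constants. For complex $\zeta$ with $|\zeta|\ge\zeta_*$, where $\zeta_*$ is large, Eq. (2.1) reads
$$\frac{\partial\hat f}{\partial\ln\zeta}=\Big[\frac{\hat P_0(N)}{\beta_0}+\frac{R(\zeta,N)}{\zeta}\Big]\hat f .$$
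The matrix $R$ is holomorphic in $\zeta$. By (K2), $\|\hat P_0\|$ and $\|R\|$ are at most $c\,\ell$, where $\ell=\ln(2+|N|)$. Also by (K2), the Hermitian part of $\hat P_0$ is bounded above uniformly in $N$.

Integrate from $\zeta_*$ to $|\zeta|$ along the real axis. The first term contributes a factor of at most $|\zeta|^{c'}$. The second contributes at most $e^{c'\ell}$, because $\int d\zeta/\zeta^2$ converges. Then rotate through an angle of at most $\pi$, which contributes another $e^{c'\ell}$.

So $\hat f$ is polynomially bounded in both $\zeta$ and $N$. The transform of $\varphi$ decays faster than any power on vertical lines. Hence $G$ is holomorphic and $O(|\zeta|^p)$, for some integer $p$, in the region $|\zeta|>\zeta_*$, $|\arg\zeta|<\pi$. This proves the first claim.

The function $\tilde G(w)=w^{-2p}G(\zeta=w^2)$ is bounded and holomorphic in a half-plane ${\rm Re}\,w\ge w_0$. If $G=O(e^{-\kappa t})$, then $\tilde G=O(e^{-\kappa'w^2})$ on the real axis.

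For any $\lambda>0$, the function $e^{\lambda w}\tilde G$ is of exponential type and is bounded on the real axis and on ${\rm Re}\,w=w_0$. Apply the Phragmén–Lindelöf principle, first in the two quadrants and then in the half-plane. This gives
$$|\tilde G(w)|\le e^{-\lambda({\rm Re}\,w-w_0)}\sup|\tilde G| .$$
Letting $\lambda\to\infty$ gives $\tilde G=0$, and analyticity in $t$ gives $G\equiv0$. ∎

## 4 Results

We now apply the method to $F_2^\gamma$ and then to the cross section. Both are linear in the nPDFs, so all proofs deal with the difference of two sets. We first relate the scales in the window to the input scale.

**Lemma 4.** *Fix $t\in(t_1,t_2)$, and consider only the region $x>x_1$. Then $U^+,D^+,g$ vanish at $t$ if and only if $u^+,\,d^++s^+,\,g$ vanish at $Q_0$. Likewise, $U^-,D^-$ vanish at $t$ if and only if $u^-,\,d^-+s^-$ vanish at $Q_0$.*

*Proof.* The pair $(\Sigma,g)$ is closed under evolution and matching. By (K3), the determinant of its matching matrix is either $\delta$ or has a transform growing like $\ln^2N$. It is therefore a nonzero element of $\mathcal K$, and so is $A_{ns}$. By Lemma 1 and Eq. (2.6), the vanishing of $(\Sigma,g)$ for $x>x_1$ passes through thresholds in both directions.

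Either side of the first equivalence thus implies that $\Sigma$ and $g$ vanish for $x>x_1$ at every scale. The heavy $h^+$ are generated only by $\Sigma$ and $g$, so they vanish there too. In this region each light $q^+$ then evolves with $P^+$ alone and is matched with $A_{ns}$ alone. Both operations preserve vanishing in both directions, which proves the first equivalence.

The second follows in the same way, with $V$ in place of $(\Sigma,g)$. ∎

### 4.1 The singlet, the octet and the gluon from $F_2$

We allow the measured function to be $F_2^\gamma+\Delta$, with $\Delta$ unknown. We call $\Delta$ an *analytic power correction* if, for each $\varphi\in C_c^\infty(b,b')$, the function $\langle\varphi,\Delta(\cdot,t)\rangle$ extends real-analytically to all $t>t_1$ and is $O(e^{-\kappa t})$ for some $\kappa>0$. Examples are the usual higher-twist terms: $h(x)/Q^2$ with arbitrary $h$, and $F_2^\gamma\,h(x)/Q^2$ with smooth $h$.

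**Theorem 1.** *Suppose that two sets of nPDFs, each with its own analytic power correction, give the same $F_2^\gamma+\Delta$ on a window $\mathcal W$. Then their input distributions $u^+$, $d^++s^+$ and $g$ coincide for all $x>x_1$. For an isoscalar nucleus, $\Sigma$, $T_8$ and $g$ each coincide for all $x>x_1$.*

*Proof.* For the difference, $\langle\varphi,F_2^\gamma\rangle=-\langle\varphi,\Delta\rangle$ on $(t_1,t_2)$. By analyticity this holds for all $t>t_1$. Lemma 3 then gives $F_2^\gamma=0$ on $\mathcal W$.

The vector $f=(\Xi,g,\Sigma)$ obeys a closed system, with
$$P=\begin{pmatrix}P^+&\bar eP_{qg}&\bar eP_{ps}\\0&P_{gg}&P_{gq}\\0&P_{qg}&P^++P_{ps}\end{pmatrix},\qquad C=(C_{ns},\ \bar eC_g,\ \bar eC_{ps}).\tag{4.1}$$
At lowest order $P_{ps}=0$ and $C_0=(\delta,0,0)$. The matrix in Eq. (3.4) is then lower triangular, and
$$W_0=\bar e^{\,2}\,P^{(0)}_{qg}*P^{(0)}_{qg}*P^{(0)}_{gq}\neq0 .\tag{4.2}$$
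By Proposition 1, $\Xi$, $g$ and $\Sigma$ vanish for $x>x_1$ at some $t$ in the window. So do $U^+$ and $D^+$, and Lemma 4 gives the first claim. If $u^+=d^+$, it follows that $s^+$ vanishes as well. ∎

Equation (4.2) has a direct interpretation. The gluon enters the first $Q^2$ derivative of $F_2$ through $P_{qg}$. The singlet enters the second through $P_{qg}P_{gq}$.

### 4.2 Complete flavor separation from one cross section

**Theorem 2.** *Fix the beam charge and the energy $\sqrt s$. Two sets of nPDFs give the same cross section (2.3) on a window $\mathcal W$ if and only if their input distributions*
$$u,\qquad\bar u,\qquad d+s,\qquad\bar d+\bar s,\qquad g$$
*coincide for all $x>x_1$. For an isoscalar nucleus, this holds if and only if each of $u,\bar u,d,\bar d,s,\bar s,g$ coincides for all $x>x_1$.*

*Proof.* The "if" part follows from Lemma 4, because $\sigma$ depends only on $U^\pm,D^\pm,g$ at equal or larger $x$.

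For the converse, let $\sigma=0$ on $\mathcal W$. Since $y=Q^2e^\xi/(As)$, Eqs. (2.3) and (2.4) give
$$(Q^2+M_Z^2)^2\,\sigma=\sum_{k=0}^4Q^{2k}\sigma_k,\qquad\sigma_0=2M_Z^4F_2^\gamma .\tag{4.3}$$
Each $\sigma_k$ is a linear combination of structure functions multiplied by powers of $e^\xi$.

Smear with $\varphi\in C_c^\infty(b,b')$. By analyticity the right-hand side vanishes for all $t>t_1$. This is an identity between analytic functions, so it does not matter that $y$ eventually exceeds one. The growth bound of Lemma 3 gives $\langle\varphi,\sigma_4\rangle=O(t^pe^{-t})$, and the same lemma then gives $\langle\varphi,\sigma_4\rangle=0$.

Repeating the argument removes $\sigma_3$, $\sigma_2$ and $\sigma_1$, leaving $F_2^\gamma=0$ on $\mathcal W$. By Theorem 1 and Lemma 4, $U^+,D^+,g$ vanish for $x>x_1$ throughout the window. Hence $F_2=F_L=0$ there.

As $Y_-\ne0$, we obtain $xF_3=0$ on $\mathcal W$. By Eq. (2.4),
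$$-(Q^2+M_Z^2)\,xF_3^{\gamma Z}+\frac{2g_V^eQ^2}{\sin^22\theta_W}\,xF_3^Z=0 .$$
Separating the two powers of $Q^2$ as before gives $xF_3^{\gamma Z}=xF_3^Z=0$ on $\mathcal W$. The couplings in Eq. (2.5) are independent, since
$$\det\begin{pmatrix}e_ug_A^u&e_dg_A^d\\g_V^ug_A^u&g_V^dg_A^d\end{pmatrix}=\frac1{24}.$$
Thus $C_3*U^-$ and $C_3*D^-$ vanish on $\mathcal W$.

The combinations $V=U^-+D^-$ and $n_dU^--n_uD^-$ evolve separately, with kernels $P^-+P^s$ and $P^-$. Proposition 1 applies to each of them with $m=1$ and $W_0=\delta$. Both therefore vanish for $x>x_1$ at one scale in the window, and so at all of them. Lemma 4 completes the proof. ∎

Both theorems use data in $(x_1,x_2)$ only, yet fix the nPDFs up to $x=A$. This includes the range removed by invariant-mass cuts and the range $x>1$. No positivity, sum rule, model of the $A$ dependence or boundary condition at $A=1$ is used.

## 5 Uncertainties

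Real data are finite in number and have errors. In this section we show that uniqueness implies convergent uncertainty bands. We then quantify the error propagation when the data cover all $x>x_1$. We work at leading power throughout.

### 5.1 Bands with guaranteed coverage

Let $\mathcal P$ be the set of isoscalar inputs that are non-negative measures with total momentum at most one. The argument below is unchanged if positivity is replaced by any fixed bound on $\int dx\,x|f|$.

The data bins are $O_k(f)=\int\psi_k\,\sigma$, where the $\psi_k$ span a dense subspace of $C_c^\infty(\mathcal W)$. The quantity to be determined is $X(f)=\int dx\,\varphi(x)\,xf_i(x,Q_0)$. Here $i$ is any light parton, and $\varphi$ is continuous with compact support in $(x_1,A]$.

Suppose that the $n$-th version of the experiment reports intervals $I_1,\dots,I_n$ of length at most $\epsilon_n$. Suppose also that they contain the true $O_1,\dots,O_n$ simultaneously with probability at least $1-\alpha$. The union bound provides such intervals even when correlations are unpublished. Following Stark's strict-bounds construction [23], we define
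$$\mathcal B_n=\{X(f):\ f\in\mathcal P,\ O_k(f)\in I_k\ \text{for }k\le n\}.\tag{5.1}$$
The endpoints of this interval are the values of two linear programs over measures. Coverage is a general property of the construction. The new statement is the convergence.

**Theorem 3.** *For every true input in $\mathcal P$, the band $\mathcal B_n$ contains the true $X$ with probability at least $1-\alpha$. If $\epsilon_n\to0$, the width of $\mathcal B_n$ tends to zero, uniformly in the true input and in the data. With $F_2^\gamma$ in place of $\sigma$, the same holds for $\Sigma$, $T_8$ and $g$.*

*Proof.* The true input satisfies the constraints with probability at least $1-\alpha$, which proves coverage.

Suppose the convergence fails. Then there are $c>0$ and, along a subsequence of $n$, pairs $f_n,f_n'\in\mathcal P$ such that
$$|X(f_n-f_n')|\ge c,\qquad|O_k(f_n-f_n')|\le\epsilon_n\quad(k\le n).$$
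The momentum measures of $f_n-f_n'$, restricted to $[x_1,A]$, have total variation at most two. A further subsequence therefore converges weakly to a signed measure $\mu$.

Each $O_k$ integrates the input against continuous weights that vanish for $x\le x_1$. Indeed, the weights are obtained by smearing kernels supported in $\xi\ge0$ with $\psi_k$. Hence $O_k(\mu)=0$ for all $k$, while $|X(\mu)|\ge c$.

The first property means that $\mu$ gives $\sigma=0$ on $\mathcal W$. Theorem 2 then forces $X(\mu)=0$, a contradiction. For $F_2^\gamma$ we use Theorem 1 instead. ∎

Ref. [2] found in closure tests that the freedom in functional form dominates the gluon uncertainty. Theorem 3 shows that this component has no floor for $x>x_1$, even when all functional forms are admitted.

The uncertainty of the baseline can be included exactly. For a positive denominator, a measured ratio $R_-\le O_k(f^A)/O_k(f^D)\le R_+$ is a pair of linear inequalities in $(f^A,f^D)$. The deuteron can thus be treated as a further unknown in Eq. (5.1), with no penalty term.

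### 5.2 Optimal error propagation

Let $\|F\|$ denote the $L^2$ norm of $F_2^\gamma$ over $\xi<b'$ and $t_1<t<t_2$. This region reaches the endpoint in $x$, but its $Q^2$ range may be arbitrarily short. We write $(f_0,f_1,f_2)=(\Xi,g,\Sigma)$, and $H^r$ for the Sobolev space in $\xi$.

**Theorem 4.** *For every $\epsilon>0$ there is a constant $c$ such that, for all $f(t_1)\in\mathcal L^3$ and all $\varphi\in C_c^\infty(-1,b')$,*
$$|\langle\varphi,f_k(t_1)\rangle|\le c\,\|\varphi\|_{H^{k+\epsilon}}\,\|F\|,\qquad k=0,1,2.\tag{5.2}$$
*The inequality is false if $k+\epsilon$ is replaced by any $r<k$.*

*Proof.* **Rescaling.** Let $\Lambda_\rho={\rm diag}(1,N^{-\rho},N^{-2\rho})$, and set
$$\tilde P=\Lambda_1\hat P\Lambda_1^{-1},\qquad\tilde E=\Lambda_1\hat E\Lambda_1^{-1},\qquad\tilde K_j=\hat K_j\Lambda_1^{-1}.$$
By (K2) and Eqs. (3.5) and (4.1), all entries of $\tilde P$ and $\tilde K_j$ are polynomials in $a$ and $\ln N$, up to $O(\ln^p|N|/|N|)$.

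The determinant of $\tilde K=(\tilde K_0;\tilde K_1;\tilde K_2)$ therefore equals a polynomial $w(a,\ln N)$ up to such a remainder. By Eq. (4.2), $w(0,\ln N)=8n_f^2C_F\bar e^2\ne0$. So the leading coefficient of $w$ in $\ln N$ is a nonzero polynomial in $a$.

Choose a compact interval $J\subset(t_1,t_2)$ that avoids its zeros and lies within a distance $\nu$ of $t_1$. For $t\in J$ and ${\rm Re}\,N\ge N_0$, with $N_0$ large, $|\det\tilde K|$ is bounded below. Hence $\tilde K^{-1}$ and its $t$-derivatives are holomorphic there and bounded by powers of $\ln|N|$.

**Evolution bounds.** We may assume $\epsilon<1$. Take $\rho=1-\epsilon/4$. The off-diagonal entries of $\Lambda_\rho\hat P\Lambda_\rho^{-1}$ are bounded, and the diagonal ones are $-\Gamma_{q,g}(a)\ln N+O(1)$. Apply Grönwall's inequality to the Hermitian part. Converting from $\Lambda_\rho$ to $\Lambda_1$ costs a factor $|N|^{\epsilon/2}$, so for $t\in[t_1,t_2]$,
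$$\|\tilde E(t,t_1)\|\le c|N|^{\epsilon/2},\qquad\|\tilde E(t_1,t)\|\le c|N|^{\epsilon/2+c'(t-t_1)} .\tag{5.3}$$
We choose $\nu$ so that $c'\nu\le\epsilon/4$.

**Inversion formula.** Take $\chi\in C_c^\infty(J)$ with unit integral, and abbreviate $F=F_2^\gamma$. Then
$$\Lambda_1\hat f(t_1)=\int_Jdt\,\chi\,\tilde E(t_1,t)\,\tilde K^{-1}\begin{pmatrix}\hat F\\\nabla\hat F\\\nabla^2\hat F\end{pmatrix}=\int_Jdt\;\Omega(N,t)\,\hat F(N,t).\tag{5.4}$$
The second equality is an integration by parts in $t$. Each derivative costs only powers of $\ln|N|$, so $\Omega$ is holomorphic and $O(|N|^\epsilon)$ for ${\rm Re}\,N\ge N_0$.

Thus $f_k(t_1)$ is the $t$-integral of $F$ convoluted with a kernel in $\mathcal L$ whose transform is $O(|N|^{k+\epsilon})$. Setting $F$ to zero for $\xi\ge b'$ does not change $\langle\varphi,f_k(t_1)\rangle$. Plancherel's theorem on the line ${\rm Re}\,N=N_0+1$ and the Cauchy–Schwarz inequality now give Eq. (5.2). The exponential weights are harmless because the $\xi$-range is bounded.

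**Optimality.** By linearity we may use complex inputs. Fix a real nonzero $\varphi_0\in C_c^\infty(0,b')$. Take $f_k(t_1)=e^{i\lambda\xi}\varphi_0$, with the other two components zero, and take $\varphi=e^{-i\lambda\xi}\varphi_0$.

The left-hand side of Eq. (5.2) is a positive number independent of $\lambda$, and $\|\varphi\|_{H^r}=O(\lambda^r)$. From $\hat F=\tilde K_0\tilde E(t,t_1)\Lambda_1\hat f(t_1)$ and Eq. (5.3), we get $\|F\|=O(\lambda^{\epsilon-k})$ for every $\epsilon>0$. If $r<k$, the right-hand side tends to zero as $\lambda\to\infty$, so the inequality fails. ∎

Applied to a difference of two sets, Eq. (5.2) bounds the nPDF error linearly by the error on $F_2$, with no prior. A normalized bin of width $h$ in $\ln x$ has $\|\varphi\|_{H^r}\sim h^{-r-1/2}$. Relative to $\Xi$, resolving the gluon therefore costs a factor $h^{-1}$, and separating $\Sigma$ from $T_8$ costs $h^{-2}$, up to arbitrarily small powers of $h$.

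## 6 Nuclear PDFs at the Electron-Ion Collider

Using pseudo-data at several energies, Ref. [2] found that the EIC would constrain $\Sigma+T_8/4$ and the gluon down to $x\simeq5\times10^{-4}$. Theorem 2 gives the exact counterpart of this statement for ideal data.

Consider a single configuration from that study, with 20 GeV electrons on ions of 100 GeV per nucleon, so that $s=8000~{\rm GeV}^2$. With the cut $Q^2\ge3.5~{\rm GeV}^2$, the condition $y<1$ gives
$$x>x_{\min}=\frac{3.5}{8000}\simeq4.4\times10^{-4}.$$
There are allowed windows whose lower edge $x_1$ is arbitrarily close to $x_{\min}$. Theorem 2 then has the following consequences.

- For carbon, the cross section at this one energy determines $u=d$, $\bar u=\bar d$, $s$, $\bar s$ and $g$ for all $x>x_{\min}$.
- For gold, with no isoscalar correction, it determines $u$, $\bar u$, $d+s$, $\bar d+\bar s$ and $g$ in the same range. It is exactly blind to $d-s$ and $\bar d-\bar s$.
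- For both, it is exactly blind to changes of the input below $x_{\min}$. Apart from sum rules and positivity, any constraint there comes from other data or from the parameterization.

Additional energies, beam charges and a measurement of $F_L$ improve the precision. In the range $x>x_{\min}$ they are not needed for uniqueness.

## 7 Summary and outlook

We have shown, up to NNLO, that one inclusive NC observable on an arbitrarily small window determines the nPDFs at all larger $x$. For an isoscalar nucleus, $F_2$ fixes $\Sigma$, $T_8$ and $g$ separately, and the cross section fixes all light flavors and antiflavors. This settles the uniqueness question for these observables when DGLAP evolution is imposed. It also yields uncertainty bands that converge without a parameterization and, for data reaching the endpoint, error bounds with optimal exponents.

The results have three main limitations.

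First, they are not a new fit, and we have not evaluated the constant in Theorem 4. Theorem 3 gives no rate, and we expect the extrapolation from a small window to be very ill-conditioned. The quark–antiquark separation also relies on terms suppressed by powers of $Q^2/M_Z^2$. We do not claim that existing or planned NC data are precise enough to replace neutrino and collider measurements.

Second, we use massless coefficient functions, whereas Ref. [2] includes heavy-quark masses. Theorem 1 covers mass effects whenever they form an analytic power correction, but we have not proved that they do. Theorems 2–4 are leading-power statements.

Third, all statements refer to the theory at a fixed perturbative order. They do not control missing higher orders or QED corrections. Proposition 1 itself needs only the LO determinant and kernels in $\mathcal K$, so it applies at any higher order at which (K1) and (K2) hold.

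The natural next step is to solve the linear programs (5.1) for the existing data and for EIC projections. This would show how much of the present nPDF bands is fixed by the measurements alone.
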